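# On Labeling Chordal Bipartite and Strongly Chordal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the label length needed to represent chordal bipartite and strongly chordal graphs. Spinrad showed in 1995 that each class has $2^{\Theta(n\log^2 n)}$ members on $n$ vertices, so labels from which adjacency can be decided need $\Omega(\log^2 n)$ bits. Whether that many bits suffice was left open. We prove that they do, and that adjacency can then be tested in constant time. We also prove that labels of $O(\log^2 n)$ bits determine the exact distance between any two vertices. Both schemes come from a hierarchical decomposition of the edge set, which we derive from a rule on induced four-vertex paths.

## 1 Introduction

In this paper, we construct short vertex labels for two classical graph classes. An *adjacency labeling* assigns a binary string to every vertex so that the strings of two vertices alone tell whether the vertices are adjacent [KNR92]. In a *distance labeling*, the two strings must determine the distance [Pe00]. A bipartite graph is *chordal bipartite* if it has no induced cycle of length at least six. These are the graphs of totally balanced matrices and the incidence graphs of $\beta$-acyclic hypergraphs. Their non-bipartite counterparts are the strongly chordal graphs [Fa83], which include interval graphs and powers of trees.

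A class with $2^{f(n)}$ members on $n$ vertices needs labels of $\Omega(f(n)/n)$ bits. Spinrad [Sp03] asked whether hereditary classes always attain this bound. Hatami and Hatami [HH22] showed that they do not, so the question has to be decided class by class. Chordal bipartite and strongly chordal graphs are the standard natural classes for which $f(n)$ lies strictly between $n\log n$ and $n^2$. Spinrad [Sp95] proved that $f(n)=\Theta(n\log^2 n)$ for both, and gave an encoding of that size. His encoding is global: it stores $O(n\log n)$ edges, from which the others must be inferred. Can the same amount of information be divided among the vertices so that two vertices can decide adjacency by themselves?

We know of no earlier polylogarithmic bound. The best one we are aware of is $O(\sqrt n\log n)$, which holds because the neighborhoods have VC-dimension at most two [Al24]. Exact distance labels of $O(\log^2 n)$ bits are known for trees [Pe00], where they are optimal [GPPR04], and for distance-hereditary graphs [GP03]. For interval graphs, $O(\log n)$ bits suffice [GP08]. For graphs without long induced cycles, $O(\log^2 n)$ bits give distances up to an additive constant [GKKPP01]. That error cannot be removed in general, since chordal graphs need $\Omega(n)$ bits even for adjacency.

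Our approach resembles the work of Chikhi, Medvedev, Milanič and Raskhodnikova [CMMR15] on overlap labelings. They obtain labels from a decomposition of the edge set. The decomposition either obeys a rule on induced four-vertex paths (the $P_4$-rule) or consists of hierarchically arranged bicliques, each of which contributes one character to the labels. Our construction differs in two main ways. Our edge weights are two-dimensional, and we count only the classes of the decomposition that a single vertex has to know about. We show that the two-dimensional $P_4$-rule is equivalent to a hierarchy among certain connected subgraphs, and that this hierarchy gives a decomposition with $O(\log n)$ classes per vertex.

We use the decomposition to answer the question above. Both classes have adjacency labels of $O(\log^2 n)$ bits that can be decoded in constant time. Hence their smallest induced-universal graphs have $2^{\Theta(\log^2 n)}$ vertices. We then show that exact distances cost only a constant factor more than adjacency. All labels are computed deterministically in polynomial time.

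Three ingredients are borrowed. Naming each set in a chain by its first element in a random order is the idea behind Cohen's least-element lists [Co97]. Moving repeatedly to a largest neighbor is a standard way of finding shortest paths in these classes (see [BDCV98, HC99]). Counting such moves from depths and traversal numbers in a tree follows the treatment of proper interval graphs by Gavoille and Paul [GP08].

## 2 Preliminaries

**General definitions and notation.** Graphs are finite and simple, $[n]=\{1,\dots,n\}$, and logarithms are to base 2. We write $d_G(u,v)$, or $d(u,v)$, for the distance between $u$ and $v$. It is infinite if they lie in different components. A path on four vertices is denoted by $P_4$.

A *labeling scheme* for a class consists of an assignment of labels for every graph in the class, and one decoder. The decoder receives the number of vertices and two labels. Decoding times refer to a word RAM with words of $\Theta(\log n)$ bits.

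**Ordered bipartite graphs.** Let $G=(R,C,E)$ be bipartite. We call the vertices of $R$ *rows* and those of $C$ *columns*. An *ordering* of $G$ identifies its vertex set $V$ with $[n]$, rows first. We only ever compare vertices that lie in the same part.

We regard an edge $rc$ as having the two-dimensional weight $(r,c)$, and write $rc\preceq r'c'$ if $r\le r'$ and $c\le c'$. Edges with a common endpoint are always comparable. The *join* of $e=rc$ and $f=r'c'$ is the pair
$$e\vee f=(\max\{r,r'\},\max\{c,c'\}),$$
which need not be an edge.

An ordering satisfies the *ordered $P_4$-rule* if there is no induced $P_4$ with consecutive edges $e_1\succ e_2\prec e_3$. Equivalently, for $x<x'$ in one part and $y<y'$ in the other,
$$xy,\ xy',\ x'y\in E\quad\Longrightarrow\quad x'y'\in E. \tag{1}$$
Under the scalar weights $2n-r-c$, the rule says that the middle edge of an induced $P_4$ is never the heaviest. This is the case of the $P_4$-rule that is used for trees in [CMMR15]. In matrix language, (1) is known as $\Gamma$-freeness, and the following theorem is classical.

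**Theorem 2.1 ([AF84, HKS85, Lu87]).** *A bipartite graph is chordal bipartite if and only if it has an ordering satisfying (1). Such an ordering can be found in polynomial time.*

**Strongly chordal graphs.** A graph is *strongly chordal* if it is chordal and every even cycle of length at least six has a chord whose ends are at odd distance along the cycle. For a graph $G$, let $B(G)$ be the bipartite graph with a row $v'$ and a column $v''$ for every vertex $v$ of $G$, in which $u'v''$ is an edge if and only if $u=v$ or $uv\in E(G)$. The next statement is proved in the Appendix.

**Theorem 2.2.** *If $G$ is strongly chordal, then $B=B(G)$ is chordal bipartite, and for all vertices $u,v$ of $G$,*
$$d_G(u,v)=\min\{d_B(u',v'),\,d_B(u',v'')\}.$$

We can therefore label $v$ by the pair of labels of $v'$ and $v''$, both for adjacency and for distance. It thus suffices to prove our upper bounds for chordal bipartite graphs.

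## 3 Graph theoretic characterizations

This section develops the structure from which the labels will be built.

### 3.1 From the $P_4$-rule to a hierarchy

Let $e=rc$ be an edge of an ordered bipartite graph. Delete all rows larger than $r$ and all columns larger than $c$, and let $K(e)$ be the vertex set of the remaining component that contains $e$. The ordering satisfies the *hierarchy rule* if, whenever $K(e)\cap K(f)\neq\emptyset$, the join $e\vee f$ is an edge and
$$K(e)\cup K(f)\subseteq K(e\vee f).$$

**Theorem 3.1.** *An ordering satisfies the ordered $P_4$-rule if and only if it satisfies the hierarchy rule.*

The proof uses two elementary consequences of the ordered $P_4$-rule.

**Lemma 3.2.** *Assume the ordered $P_4$-rule. If $e_0,\dots,e_{k-1}$ are the consecutive edges of an induced path, where $k\ge1$, then for some $a$,*
$$e_0\prec\dots\prec e_a\succ\dots\succ e_{k-1}.$$

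*Proof.* Consecutive edges are distinct and comparable. Any three consecutive edges form an induced $P_4$, so a decrease is never followed by an increase. ∎

We call $e_a$ the *top edge* of the path.

**Lemma 3.3.** *Assume the ordered $P_4$-rule. If a set $X$ of at least two vertices induces a connected subgraph, then the largest row of $X$ is adjacent to the largest column of $X$.*

*Proof.* Call these vertices $r$ and $c$. A shortest path between them in $G[X]$ is induced. Its top edge is at least its first edge, which contains $r$, and at least its last edge, which contains $c$. Both ends of the top edge lie in $X$, so it is $rc$. ∎

*Proof of Theorem 3.1.* Assume the ordered $P_4$-rule, and let $K(e)$ and $K(f)$ intersect. Their union $X$ induces a connected subgraph, whose largest row and column form the pair $e\vee f$. This pair is an edge by Lemma 3.3. No vertex of $X$ is deleted in the definition of $K(e\vee f)$, so $X\subseteq K(e\vee f)$.

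Conversely, assume the hierarchy rule and the hypothesis of (1). Both $K(xy')$ and $K(x'y)$ contain $x$. Hence the join of these two edges, which is $x'y'$, is an edge. ∎

For the rest of the paper, $G$ is a chordal bipartite graph on $n$ vertices with an ordering given by Theorem 2.1. We record a special case of the hierarchy rule:
$$\text{if } e\preceq f \text{ have a common endpoint, then } K(e)\subseteq K(f). \tag{2}$$

### 3.2 A decomposition with few classes per vertex

For a non-isolated vertex $x$, let $p(x)$ be its largest neighbor. Since $x$ is a neighbor of $p(x)$, we have
$$p^2(x)\ge x. \tag{3}$$
We also have the following:
$$\text{if } x<x' \text{ have a common neighbor, then } x' \text{ is adjacent to } p(x). \tag{4}$$
Indeed, either the common neighbor $y$ equals $p(x)$, or (1) applies with $y'=p(x)$.

Let $u$ be a non-isolated vertex, and write $u_a=p^a(u)$. The *staircase* of $u$ is the sequence of edges obtained by concatenating the following *stages*.

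- Stage $0$ lists all edges $uy$, in increasing order of $y$.
- For $1\le a<n$, stage $a$ lists all edges $u_ay$ with $y\ge u_{a-1}$, in increasing order of $y$.

The staircase of an isolated vertex is empty.

Stage $a$ ends with the edge $u_au_{a+1}$, and the next stage begins with the same edge. Thus a staircase is non-decreasing under $\preceq$, and consecutive terms have a common endpoint. By (2), the sets $K(e)$ along a staircase form a chain under inclusion.

We now decompose $E$ into classes, each named by a vertex.

**Theorem 3.4.** *There is a map $\lambda:E\to V$, computable in polynomial time, with the following properties.*

1. *For every edge $e$, we have $\lambda(e)\in K(e)$.*
2. *On every staircase, $\lambda$ takes at most $2\log n+1$ values, and the terms with a given value are consecutive.*

We call $\lambda(e)$ the *leader* of $e$. To choose leaders, we use a second linear order on $V$, called a *ranking*, which is unrelated to the ordering of $G$. Given a list of all vertices, call a vertex a *record* of the list if it is ranked before every vertex that precedes it in the list.

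**Lemma 3.5.** *For any $n$ lists, each containing every vertex once, one can find in polynomial time a ranking under which every list has at most $2\log n+1$ records.*

*Proof.* We rank the vertices one at a time, from first to last. For list $j$, let $\ell_j$ be the length of its longest prefix that contains no ranked vertex, and let $c_j$ be the number of its records ranked so far. Put
$$\Phi=\sum_{j=1}^n 2^{c_j}(\ell_j+1).$$
Initially $\Phi=n(n+1)$.

Suppose the next vertex is chosen uniformly among the unranked ones, and let $i$ be its position in list $j$. If $i>\ell_j$, it is not a record of that list, and the $j$th term does not change. If $i\le\ell_j$, it is a record, and the term becomes $2^{c_j+1}i$. Conditioned on this second case, $i$ is uniform in $[\ell_j]$, so the new term has expectation $2^{c_j}(\ell_j+1)$.

The expected value of $\Phi$ is therefore unchanged. Some choice does not increase $\Phi$, and we find one by trying every vertex. At the end, $2^{c_j}\le n(n+1)\le 2n^2$ for every $j$. ∎

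*Proof of Theorem 3.4.* The sets $K(e)$ on the staircase of $u$ form a chain, so we can list $V$ in such a way that each of them is a prefix. Apply Lemma 3.5 to these $n$ lists, one for each $u$. Let $\lambda(e)$ be the vertex of $K(e)$ that is ranked first. Property 1 is immediate.

Every leader on the staircase of $u$ is a record of the list of $u$, which bounds the number of values. As the sets grow along a staircase, the leader can only move earlier in the ranking. Hence a value never returns once it has been left. ∎

## 4 Lower and upper bounds on label length

We first recall the lower bound. We then match it, for adjacency and for distance, using a fixed map $\lambda$ from Theorem 3.4.

### 4.1 Labels need $\Omega(\log^2 n)$ bits

**Theorem 4.1 ([Sp95]).** *The number of chordal bipartite graphs on $n$ vertices is $2^{\Theta(n\log^2 n)}$, and so is the number of strongly chordal graphs.*

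In an adjacency or distance scheme, the $n$ labels determine the graph. Labels of at most $L$ bits can thus serve at most $2^{(L+1)n}$ graphs. It follows that $L=\Omega(\log^2 n)$ for both classes and both kinds of scheme.

### 4.2 Adjacency

**Theorem 4.2.** *Chordal bipartite graphs have an adjacency labeling scheme with labels of $4\log^2 n+O(\log n)$ bits. Both chordal bipartite and strongly chordal graphs have adjacency labeling schemes with labels of $O(\log^2 n)$ bits and constant decoding time.*

Let $x$ and $y$ lie in different parts. If $x$ has a neighbor that is at most $y$, let $y'$ be the largest such neighbor and put $\lambda_x(y)=\lambda(xy')$. Otherwise $\lambda_x(y)$ is undefined. One can view $\lambda_x$ as a string with one position for each vertex of the other part. Adjacency is then decided by comparing one character from each of two strings.

**Lemma 4.3.** *A row $r$ and a column $c$ are adjacent if and only if $\lambda_r(c)$ and $\lambda_c(r)$ are defined and equal.*

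*Proof.* If $rc$ is an edge, both values are $\lambda(rc)$. Conversely, suppose that both values are $z$. Then there are edges $rc'$ and $r'c$ with leader $z$, where $c'\le c$ and $r'\le r$. The sets $K(rc')$ and $K(r'c)$ both contain $z$. By the hierarchy rule, the join of these edges, which is $rc$, is an edge. ∎

*Proof of Theorem 4.2.* The edges at $x$ form stage $0$ of the staircase of $x$. By Theorem 3.4, they split into at most $2\log n+1$ runs with a constant leader. The label of $x$ contains its number, its part, and, for each run, the leader and the smallest neighbor in the run. This takes $4\log^2 n+O(\log n)$ bits.

Given $y$, the decoder finds $\lambda_x(y)$ by locating the largest stored neighbor that is at most $y$. It then applies Lemma 4.3.

For the time bound, we use fusion trees [FW93]. With word length $w$, a static set of $k$ keys can be stored in $O(k)$ words so that such predecessor queries take time $O(1+\log k/\log w)$. Here $k=O(\log n)$ and $w=\Theta(\log n)$, so the structure has $O(\log^2 n)$ bits and answers in constant time. Strongly chordal graphs are handled through $B(G)$. ∎

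A graph is *induced-universal* for a family if it contains every member as an induced subgraph. An adjacency scheme with distinct labels gives such a graph on the set of all labels. Conversely, an embedding into a universal graph gives labels [KNR92]. Theorems 4.1 and 4.2 therefore imply the following.

**Corollary 4.4.** *The smallest induced-universal graph for the $n$-vertex chordal bipartite graphs has $2^{\Theta(\log^2 n)}$ vertices. The same holds for strongly chordal graphs.*

Unlike the classes in [CMMR15], ours need not be disjoint unions of bicliques. They can, however, be split into bicliques at a polylogarithmic cost, as we show in the Appendix.

**Corollary 4.5.** *The edges of a chordal bipartite graph can be partitioned into bicliques so that every vertex lies in $O(\log^3 n)$ of them.*

### 4.3 Distances

So far we have used only the first stage of each staircase. The remaining stages give exact distances.

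**Theorem 4.6.** *Chordal bipartite graphs and strongly chordal graphs have distance labeling schemes with labels of $O(\log^2 n)$ bits and decoding time $O(\log n)$.*

The proof has three steps. We show that the staircases of two vertices meet on a shortest path between them. We then bound the distance between any two edges with the same leader. Finally, we show that $O(\log n)$ bits per edge suffice to compute this bound.

**Lemma 4.7.** *Let $u\ne v$ lie in the same component. There are $a,b\ge0$ with $d(u,v)=a+b+1$ such that $u_av_b$ is an edge, and this edge belongs to stage $a$ of the staircase of $u$ and to stage $b$ of the staircase of $v$.*

*Proof.* Among the shortest paths $x_0,\dots,x_k$ from $u$ to $v$, choose one that maximizes the sum of the vertex numbers. Let $x_ax_{a+1}$ be its top edge.

For $i<a$, Lemma 3.2 gives $x_i<x_{i+2}$. By (4), $x_{i+2}$ is adjacent to $p(x_i)$, so replacing $x_{i+1}$ by $p(x_i)$ again gives a shortest path. Maximality forces $x_{i+1}=p(x_i)$. Hence $x_i=u_i$ for $i\le a$. If $a\ge1$, we also have $x_{a+1}>x_{a-1}=u_{a-1}$. The top edge thus belongs to stage $a$ of the staircase of $u$.

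The same argument applies from the other end, with $b=k-1-a$. ∎

Consider a component with at least two vertices, and let $r^*$ and $c^*$ be its largest row and column. They are adjacent by Lemma 3.3, so $p(r^*)=c^*$ and $p(c^*)=r^*$.

Iterating $p$ leads from every vertex of the component to $r^*$. To see this, take a row $r\ne r^*$ and a shortest path $r=x_0,\dots,x_k=r^*$. Its top edge contains $r^*$ and is therefore its last edge. Hence $r<x_2$, and (4) gives $p^2(r)\ge x_2>r$.

For vertices $s,t$ of the component, we may thus define
$$\tau(s,t)=\min\{k\ge0 \mid p^k(s)\text{ lies in the part of }t\text{ and }p^k(s)\ge t\}.$$
For a vertex $z$ of the component, let
$$E_z=\{e\in E\mid z\in K(e)\},$$
and let $V_z$ be the set of endpoints of edges in $E_z$. Every edge with leader $z$ belongs to $E_z$.

**Lemma 4.8.** *The following statements hold.*

1. *If $e,f\in E_z$, then $e\vee f\in E_z$.*
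2. *If $x\in V_z$, then $x\,p(x)\in E_z$. In particular, $p(x)\in V_z$.*
3. *If $x\le x'$ are vertices of $V_z$ in the same part, then $p(x)\le p(x')$.*

*Proof.* The first statement follows from the hierarchy rule and the second from (2). For the third, the join of $x\,p(x)$ and $x'p(x')$ is an edge between $x'$ and $\max\{p(x),p(x')\}$. This maximum is therefore at most $p(x')$. ∎

**Lemma 4.9.** *If $x\bar x$ and $y\bar y$ are edges in $E_z$, then*
$$d(x,y)\le 1+\max\{\tau(x,\bar y),\,\tau(y,\bar x)\}.$$

*Proof.* Let $k$ be the maximum on the right. Its two arguments are both even if $x$ and $y$ lie in different parts, and both odd otherwise. Write $x_i=p^i(x)$. By Lemma 4.8, every edge $x_ix_{i+1}$ lies in $E_z$, and all the joins below are edges.

If $k=0$, then $x\ge\bar y$ and $y\ge\bar x$. The join of the two given edges is $xy$, so $d(x,y)=1$.

If $k=1$, then both arguments equal $1$, and by symmetry we may assume that $x\le y$. Since $x_1\ge\bar y$, the join of $xx_1$ and $y\bar y$ is $yx_1$. Hence $d(x,y)\le2$.

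If $k\ge2$, we may assume by symmetry that $\tau(x,\bar y)=k$. Then $x_{k-2}<\bar y\le x_k$, and $x_{k-1}$ lies in the part of $y$. There are two cases.

- If $x_{k-1}\le y$, the join of $x_{k-1}x_k$ and $y\bar y$ is $yx_k$. This gives the walk $x_0,\dots,x_k,y$.
- If $x_{k-1}>y$, the join of $x_{k-1}x_{k-2}$ and $y\bar y$ is $x_{k-1}\bar y$. This gives the walk $x_0,\dots,x_{k-1},\bar y,y$.

Both walks have length $k+1$. ∎

To compute $\tau$, form the spanning tree of the component with root $r^*$ in which every other vertex $x$ has parent $p(x)$. Let $h(x)$ be the depth of $x$. Rows have even depth and columns have odd depth. Let $\pi(x)$ be the position of $x$ in the preorder traversal that visits children in increasing order.

**Lemma 4.10.** *For all $s,t\in V_z$,*
$$\tau(s,t)=\begin{cases}
(h(t)-h(s))\bmod 2 & \text{if } h(s)<h(t),\\
h(s)-h(t) & \text{if } h(s)\ge h(t)\text{ and }\pi(s)\ge\pi(t),\\
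h(s)-h(t)+2 & \text{if } h(s)\ge h(t)\text{ and }\pi(s)<\pi(t).
\end{cases}$$

The proof, which uses the monotonicity of $p$ on $V_z$, is in the Appendix.

*Proof of Theorem 4.6.* By Theorem 2.2, it suffices to treat the chordal bipartite graph $G$.

The label of $u$ consists of its number and one entry for every leader $z$ that occurs on its staircase. Suppose that the first term with leader $z$ occurs in stage $\alpha$. Write this edge as $x\bar x$, where $x=u_\alpha$. The entry is
$$\bigl(z,\ \alpha,\ h(x),\ \pi(x),\ h(\bar x),\ \pi(\bar x)\bigr).$$
Entries are sorted by $z$. By Theorem 3.4, the label has $12\log^2 n+O(\log n)$ bits.

Given the labels of $u$ and $v$, the decoder returns $0$ if their numbers agree. Otherwise it considers every $z$ that has an entry in both labels. Let these entries come from $(\alpha,x,\bar x)$ and $(\beta,y,\bar y)$, respectively. All four vertices lie in $V_z$, so Lemma 4.10 allows the decoder to compute
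$$D_z=\alpha+\beta+1+\max\{\tau(x,\bar y),\,\tau(y,\bar x)\}$$
in constant time. It returns the smallest $D_z$, or $\infty$ if there is no common leader. Merging the two sorted lists takes time $O(\log n)$.

We verify the answer for $u\neq v$. Vertices in different components have no common leader, so assume that $u$ and $v$ lie in the same component. For every common leader $z$, Lemma 4.9 gives
$$d(u,v)\le\alpha+d(x,y)+\beta\le D_z.$$

It remains to find a common leader with $D_z\le d(u,v)$. Take $a$, $b$ and $e=u_av_b$ from Lemma 4.7, and let $z=\lambda(e)$. This leader occurs on both staircases. The entries describe its first occurrences, so
$$\alpha\le a,\qquad \beta\le b,\qquad x\bar x\preceq e,\qquad y\bar y\preceq e.$$

Put $j=b-\beta$ and $k=(a-\alpha)+j$. Then $p^k(x)=p^j(u_a)$. Since $u_a$ is adjacent to $v_b=p^j(y)$, the vertex $p^j(u_a)$ lies in the part opposite to $y$, which is the part of $\bar y$.

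Every iterate of $u_a$ under $p$ is at least the endpoint of $e$ in its own part. This holds for $u_a$ itself and for $p(u_a)\ge v_b$, and it extends to all iterates by (3). As $y\bar y\preceq e$, we obtain $p^k(x)\ge\bar y$. Thus $\tau(x,\bar y)\le k$, and symmetrically $\tau(y,\bar x)\le k$. Therefore
$$D_z\le\alpha+\beta+1+k=a+b+1=d(u,v).$$
∎

## 5 Conclusion

We have shown that $\Theta(\log^2 n)$ bits per vertex are necessary and sufficient to label chordal bipartite and strongly chordal graphs, both for adjacency and for exact distance. The counting bound of [Sp95] is thus attained by a local representation. Distance labels for these classes are, up to a constant factor, no longer than those for trees.

The bound of Theorem 3.4 is also of the right order. With $o(\log n)$ leaders per vertex, the proof of Theorem 4.2 would give labels that are too short for Theorem 4.1.

We have not optimized the constants, and the leading constant of the optimal label length remains to be determined. It is also open whether distances can be decoded in constant time from labels of $O(\log^2 n)$ bits. Finally, our construction starts from an ordering satisfying the ordered $P_4$-rule. Could the decomposition instead be used to find such an ordering, and so to recognize these graphs, in linear time?

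## A Appendix: deferred proofs

### A.1 Strongly chordal graphs

*Proof of Theorem 2.2.* Farber [Fa83] proved that a graph is strongly chordal if and only if its closed neighborhood matrix is totally balanced. The latter means precisely that $B(G)$ has no induced cycle of length at least six.

A walk in $B$ from $u'$ to $v'$ or $v''$ projects to a sequence of vertices of $G$ from $u$ to $v$ in which consecutive vertices are equal or adjacent. Its length is therefore at least $d_G(u,v)$. Conversely, a shortest path from $u$ to $v$ in $G$ lifts to a walk of the same length in $B$, which starts at $u'$ and alternates between the two parts. This walk ends at $v'$ or $v''$. ∎

### A.2 Adjacency

*Proof of Corollary 4.5.* Fix a leader $z$. For a vertex $x$, let $I_x=\{y\mid\lambda_x(y)=z\}$. By Theorem 3.4, this is an interval of $[n]$, possibly empty. By Lemma 4.3, a pair $rc$ is an edge with leader $z$ if and only if $c\in I_r$ and $r\in I_c$.

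Partition every $I_x$ into a family $\mathcal D_x$ of $O(\log n)$ dyadic intervals. For dyadic intervals $P$ and $Q$, the sets
$$\{r\in R\cap P\mid Q\in\mathcal D_r\}\quad\text{and}\quad\{c\in C\cap Q\mid P\in\mathcal D_c\}$$
span a biclique all of whose edges have leader $z$. Every edge with leader $z$ lies in exactly one of these bicliques.

A vertex lies in $O(\log n)$ dyadic intervals, and hence in $O(\log^2 n)$ of the bicliques for $z$. It lies in none of them if its interval is empty, which is the case for all but $O(\log n)$ leaders. ∎

### A.3 Distances

*Proof of Lemma 4.10.* We first show that, for distinct $s,t\in V_z$ in the same part,
$$s<t\iff h(s)>h(t),\ \text{ or }\ h(s)=h(t)\text{ and }\pi(s)<\pi(t). \tag{5}$$
Both sides define strict linear orders, so it suffices to prove the forward implication.

Let $s<t$. By Lemma 4.8, $p^j(s)\le p^j(t)$ for every $j$. Taking $j=h(s)$ gives $p^j(t)=r^*$, and so $h(t)\le h(s)$. If the depths are equal, take the largest $j<h(s)$ with $p^j(s)\ne p^j(t)$. These two vertices are siblings, and $p^j(s)$ is the smaller one. Its subtree is visited first, so $\pi(s)<\pi(t)$. This proves (5).

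Now let $s,t\in V_z$ be arbitrary. All iterates of $s$ lie in $V_z$, so (5) applies to them.

Suppose first that $h(s)<h(t)$. If $s$ and $t$ lie in the same part, then $s>t$ by (5), and $\tau(s,t)=0$. Otherwise $p(s)$ lies in the part of $t$. It equals $c^*$ if $s=r^*$, and has depth less than $h(t)$ if $s\ne r^*$. In both cases $p(s)\ge t$, and $\tau(s,t)=1$.

Suppose next that $k=h(s)-h(t)\ge0$. Let $s'=p^k(s)$ be the ancestor of $s$ at the depth of $t$. Every earlier iterate of $s$ in the part of $t$ is deeper than $t$, and hence smaller. Thus $\tau(s,t)\ge k$.

By (5), $s'\ge t$ if and only if $\pi(s')\ge\pi(t)$. This is equivalent to $\pi(s)\ge\pi(t)$, because distinct vertices of equal depth have subtrees that occupy disjoint intervals of the preorder. If this condition holds, then $\tau(s,t)=k$.

If it fails, then $s'<t$, and so $h(t)\ge1$. The next iterate in the part of $t$ is $p^2(s')$. It equals $c^*$ if $h(t)=1$, and has depth less than $h(t)$ if $h(t)\ge2$. In both cases it is at least $t$, so $\tau(s,t)=k+2$. ∎
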